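\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1.00in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand*{\mpc}{\textsf{MPC}}

\title{\huge Massively Parallel Ruling Set in Three Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the \textit{deterministic} computation of $2$-ruling sets in the Massively Parallel Computation (MPC) model with linear local memory.

Giliberti and Parsaeian~[DISC'24] proved that a constant number of rounds and linear global space suffice, by derandomizing an algorithm of Cambus, Kuhn, Pai, and Uitto~[DISC'23]. We give a short and self-contained proof of their theorem. Our algorithm samples the nodes three times, at rates $\deg^{-1/2}$, $\deg^{-3/4}$, and $\deg^{-1/4}$, after which the remaining graph fits on one machine. The analysis has no good or bad nodes, no degree classes, and no induction. It consists of one application of Chebyshev's inequality under pairwise independence and three counting arguments.
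\end{abstract}

\section{Introduction}
This paper gives a simple deterministic parallel algorithm for $2$-ruling sets. Let $G=(V,E)$ be a graph with $n$ nodes and $m$ edges. A \textit{$\beta$-ruling set} of $G$ is an independent set $I\subseteq V$ such that every node is within distance $\beta$ of $I$. The case $\beta=1$ is the \textit{Maximal Independent Set} (MIS) problem, and $\beta=2$ is its mildest relaxation of this kind.

\subparagraph{\mpc\ Model}
In the \mpc\ model \cite{KSV10, GSZ11}, the edges of $G$ are spread over machines that exchange messages in synchronous rounds. A word has $O(\log n)$ bits. In the \textit{linear} regime, a machine may store $O(n)$ words, and may send and receive $O(n)$ words per round. The \textit{global space} is the combined memory of all machines, and it is called linear if it is $O(n+m)$.

\subparagraph{Linear MPC}
With randomization, an MIS can be found in $O(\log\log\Delta)$ rounds on graphs of maximum degree $\Delta$ \cite{GGKMR18}, and a $2$-ruling set in $O(1)$ rounds \cite{CKPU23}. Without randomization, Pai and Pemmaraju \cite{PP22} computed a $2$-ruling set in $O(\log\log n)$ rounds, and Giliberti and Parsaeian \cite{GP24} brought this down to $O(1)$. We know of no other proof of the latter result.

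\subparagraph{Other Related Work}
A second, independent theorem of \cite{GP24} concerns machines with strongly sublinear memory. We do not treat that regime; see \cite{JKPS25, BLMU26} for later progress on it. General tools for deterministic sampling in \mpc, in the form of hitting sets, are developed in \cite{CDMV26}.

\subsection{Our Contribution}
We give a new proof of the constant-round theorem of Giliberti and Parsaeian.

\begin{theorem}[{\cite[Theorem 1.1]{GP24}}]\label{thm:main}
A $2$-ruling set of any graph can be computed deterministically in $O(1)$ \mpc\ rounds, with $O(n)$ words of memory per machine and $O(n+m)$ words of global space.
\end{theorem}

The proof (Sections~\ref{sec:prelim} and~\ref{sec:linear}) includes the derandomization and the communication primitives, and uses no result on \mpc\ or on ruling sets as a black box. All local computation takes polynomial time.

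\subsection{2-Ruling Sets: Technical Overview}
Like earlier algorithms \cite{KP12, PP22, CKPU23, GP24}, ours rests on the following fact. If $I$ is an MIS of $G[S]$, then every node in $S$ or adjacent to $S$ is within distance two of $I$. We may therefore choose a sample $S$ that induces $O(n)$ edges, compute $I$ on one machine, and discard the nodes within distance two of $I$. The task is to finish with a constant number of samples.

\subparagraph{Previous Constant-Round Algorithms}
Cambus et al.\ \cite{CKPU23} sample each node $v$ with probability $\deg(v)^{-1/2}$. This deals with the \textit{good} nodes, which expect many sampled neighbors. The \textit{bad} nodes are split into degree classes. A bad node that shares a neighbor with many members of its class is likely to be ruled through that neighbor, and a double count shows that the other bad nodes are few.

Giliberti and Parsaeian \cite{GP24} carry out this plan with bounded independence. They use a higher-moment tail bound for the sample, a witness set for each ``lucky'' bad node, a separately derandomized step of Luby's algorithm, and an estimator that combines all degree classes. An induction then shows that repeating the process shrinks every class enough.

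\subparagraph{Three Samples}
We make no attempt to show that a given node is likely to be ruled, or that a given degree class shrinks. Instead, each phase bounds a single sum over the surviving graph. Let $d(v)$ be the degree of $v$ in the \textit{input} graph, suitably rounded, and let $d(e)$ be the smaller of the values of $d$ at the ends of an edge $e$.
\begin{enumerate}
\item After sampling at rate $d^{-1/2}$, the surviving edges satisfy $\sum_e d(e)^{-1/2}=O(n)$.
\item After sampling at rate $d^{-3/4}$, the surviving nodes satisfy $\sum_v d(v)^{1/4}=O(n)$.
\item After sampling at rate $d^{-1/4}$, only $O(n)$ edges survive.
\end{enumerate}
The second phase is the one that replaces the case analysis. Since $d\cdot(d^{-3/4})^2=d^{-1/2}$, the first bound lets us pay $d(e)$, rather than $1$, for each sampled edge $e$. This payment covers the full degree of every sampled node that the MIS rejects. Hence the MIS itself hits neighborhoods essentially as well as the sample does, and each neighborhood that it hits is ruled entirely.

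In the third phase, the first bound keeps the sample sparse, because $(d^{-1/4})^2=d^{-1/2}$. In expectation, a node $v$ retains $O(d(v)^{1/4})$ edges to nodes of no larger degree, and the second bound adds these up to $O(n)$.

\subparagraph{Further Comparison}
The rate $d^{-1/2}$, the count of the edges it samples, and the idea of ruling nodes through a common neighbor and double counting over such neighbors come from \cite{CKPU23}. Thinning the sample by a power of the degree to limit conflicts, and serving all degrees with one weighted objective, appear in \cite{GP24}. An objective that adds sampled edges to a penalty for missed neighborhoods is used in \cite{PP22}. Resolving conflicts in favor of the higher degree, under pairwise independence, goes back to Luby \cite{Lub86}. What is new here is the sequence of three rates and the chain of three bounds above.

\section{Preliminaries}\label{sec:prelim}
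Nodes have distinct IDs in $\{0,\dots,n-1\}$. Isolated nodes can be output immediately, so we assume that there are none; the analysis only needs $|V|\le n$. Neighborhoods $N(v)$, degrees $\deg(v)$, and distances \textit{always refer to the input graph} $G$. For $S\subseteq V$, we write $E(S)$ for the set of edges with both ends in $S$. Let $q$ be the smallest power of $16$ with $q\ge n$.

\subparagraph{Primitives in MPC}
We use $M=\Theta(1+m/n)$ machines with $O(n)$ words each. Thus the global space is $O(n+m)$, and $M=O(n)$.

Suppose that every machine holds a vector of $L=O(n)$ integers of $O(\log n)$ bits. Then all machines can learn the \textit{vector sum} in two rounds. Cut the coordinates into $M$ blocks of size at most $\lceil L/M\rceil$. Machine $j$ receives block $j$ from everyone, adds these blocks, and sends the result to everyone. Each machine handles $O(L+M)=O(n)$ words.

With one vector sum, all machines learn all degrees. They then compute the same assignment of nodes to machines, giving each node in turn to a machine with the least total degree so far. No machine gets total degree above $2m/M+n=O(n)$, so one more round delivers to each machine the edges incident to its nodes. We call that machine the \textit{owner} of these nodes.

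\subparagraph{Derandomization Framework}
All of our probabilistic reasoning is in the next lemma. Given sampling probabilities $p(v)$, let
\[
\mu(w)=\sum_{v\in N(w)}p(v)
\]
be the expected number of sampled neighbors of $w$. We call $w\in V$ \textit{poor} for a set $S$ if $|N(w)\cap S|\le\mu(w)/2$. The lemma finds a sample with few edges and few poor nodes, both counted with weights. Its proof uses the standard affine hash family \cite{CW79} and the distributed method of conditional expectation \cite{CPS17}.

\begin{lemma}\label{lem:sample}
Let $p\colon V\to\{0,\frac1q,\frac2q,\dots,1\}$, and let $b(e)$, for $e\in E$, and $c(w)$, for $w\in V$, be nonnegative integers bounded by $n^{O(1)}$. Suppose that each machine knows $p$, $c$, and the weights $b$ of the edges it stores. Then, deterministically in $O(1)$ rounds, all machines can learn a set $S\subseteq\{v: p(v)>0\}$ whose set $P$ of poor nodes satisfies
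\begin{equation}\label{eq:sample}
\sum_{e\in E(S)}b(e)+\sum_{w\in P}c(w)\mu(w)\;\le\;\sum_{uv\in E}b(uv)\,p(u)p(v)+4\sum_{w\in V}c(w).
\end{equation}
\end{lemma}

\begin{proof}
Identify the elements of the field $\mathbb F_q$ with $0,\dots,q-1$. For $x,y\in\mathbb F_q$, let $S$ consist of the nodes $v$ for which the field element $xv+y$, read as an integer, is less than $q\,p(v)$. Let $F(x,y)$ be the left side of \eqref{eq:sample} for this set.

Choose $x,y$ uniformly at random. For $u\ne v$, the map $(x,y)\mapsto(xu+y,\,xv+y)$ is a bijection of $\mathbb F_q^2$. So the events $v\in S$ are pairwise independent and have probabilities $p(v)$. In particular, an edge $uv$ lies in $E(S)$ with probability $p(u)p(v)$, and $|N(w)\cap S|$ has mean $\mu(w)$ and variance at most $\mu(w)$. Chebyshev's inequality gives $\mu(w)\Pr[w\in P]\le4$, which also holds when $\mu(w)=0$. Hence the average of $F$ is at most the right side of \eqref{eq:sample}.

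It remains to find a pair on which $F$ is at most its average. Assign the term of each node to its owner, and the term of each edge to the owner of its end with smaller ID. Each machine can then evaluate its share of $qF(x,y)$, an integer of $O(\log n)$ bits, for any $x,y$ without communication. One vector sum of length $q=O(n)$ reveals $\sum_yF(x,y)$ for every $x$; let $x^*$ be the first minimizer. A second reveals $F(x^*,y)$ for every $y$; let $y^*$ be the first minimizer. The pair $(x^*,y^*)$ is as required, and it determines $S$.
\end{proof}

\section{Deterministic 2-Ruling Set in Linear MPC}\label{sec:linear}
We first round the degrees, only so that their fourth roots are powers of two.

\begin{definition}[Rounded Degree]
For a node $v$, let $d(v)$ be the smallest number in $\{1,16,16^2,\dots\}$ that is at least $\deg(v)$. For an edge $uv$, let $d(uv)=\min\{d(u),d(v)\}$.
\end{definition}

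Thus $\deg(v)\le d(v)\le16\deg(v)$ and $d(v)\le q$. These values are known to all machines and are never updated.

\subsection{The Algorithm}
There are four phases. Phase $i$ starts with a set $U_i$ of \textit{active} nodes, where $U_1=V$, and has three steps.

\subparagraph{Sampling Step}
For $i\le3$, obtain $S_i\subseteq U_i$ from Lemma~\ref{lem:sample}, with $p_i=0$ outside $U_i$ and with the following parameters.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
$i$ & $p_i(v)$ for $v\in U_i$ & $b_i(e)$ for $e\in E$ & $c_i(w)$ for $w\in V$\\ \hline
$1$ & $d(v)^{-1/2}$ & $1$ & $1$\\
$2$ & $d(v)^{-3/4}$ & $d(e)$ & $1$\\
$3$ & $d(v)^{-1/4}$ & $1$ & $d(w)^{1/4}$ if $w\in U_3$, and $0$ otherwise
\end{tabular}
\end{center}
By the rounding, the probabilities are multiples of $1/q$ and the weights are integers not exceeding $q$. In the last phase, take $S_4=U_4$.

\subparagraph{Gathering Step}
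Send the edges $E(S_i)$ to one machine.

\subparagraph{MIS Computation}
That machine scans $S_i$ in order of \textit{nonincreasing} $d$, and puts a node into $I_i$ unless one of its neighbors is already there. This gives an MIS $I_i$ of $G[S_i]$. Let $U_{i+1}$ be the set of nodes of $U_i$ that are at distance more than two from $I_i$ in $G$. Paths through inactive nodes count.

\subparagraph{Output Properties}
The output is $I=I_1\cup I_2\cup I_3\cup I_4$. Since $I_i$ is maximal in $G[S_i]$,
\begin{equation}\label{eq:survive}
\text{no node of $U_{i+1}$ belongs to $S_i$ or has a neighbor in $S_i$.}
\end{equation}
In particular $U_5=\emptyset$, so every node is within distance two of $I$. Each $I_i$ is independent, and for $j>i$ the set $I_j\subseteq U_{i+1}$ has no neighbor in $I_i$. Therefore $I$ is a $2$-ruling set.

\subsection{Analysis}
We have to show that each gathering step collects $O(n)$ edges. For $i\le3$, let $\mu_i$ and $P_i$ denote the function $\mu$ and the set of poor nodes in phase $i$. By \eqref{eq:survive}, we have $U_{i+1}\subseteq P_i$.

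The first phase bounds a weighted count of the surviving edges. This bound will pay for both later samples.

\begin{lemma}\label{lem:one}
We have $|E(S_1)|\le5n$ and $\sum_{e\in E(U_2)}d(e)^{-1/2}\le5n$.
\end{lemma}

\begin{proof}
An edge $vw$ with $d(v)\le d(w)$ has $p_1(v)p_1(w)\le1/d(v)$. Charge this amount to $v$. Every node $v$ is charged at most $\deg(v)/d(v)\le1$ in total, so \eqref{eq:sample} gives
\[
|E(S_1)|+\sum_{w\in P_1}\mu_1(w)\le n+4n.
\]
Now take an edge $vw\in E(U_2)$ with $d(v)\le d(w)$. Then $w\in P_1$, and the edge contributes its own term $p_1(v)=d(vw)^{-1/2}$ to $\mu_1(w)$. This proves the second bound.
\end{proof}

The second phase turns the bound on edges into a bound on nodes. This is the only place where the order of the greedy scan matters.

\begin{lemma}\label{lem:two}
We have $|E(S_2)|\le9n$ and $\sum_{v\in U_3}d(v)^{1/4}=O(n)$.
\end{lemma}

\begin{proof}
The product $b_2(uv)\,p_2(u)p_2(v)$ is at most $d(uv)\cdot d(uv)^{-3/2}=d(uv)^{-1/2}$ for $uv\in E(U_2)$, and is zero for all other edges. By \eqref{eq:sample} and Lemma~\ref{lem:one},
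\begin{equation}\label{eq:two}
\sum_{e\in E(S_2)}d(e)+\sum_{w\in P_2}\mu_2(w)\le5n+4n.
\end{equation}
As $d(e)\ge1$, the first bound follows.

Let $W$ be the set of all nodes of $G$, active or not, that have no neighbor in $I_2$. Each node $v\in S_2\setminus I_2$ was rejected because of an edge to a node $u\in I_2$ scanned earlier. This edge lies in $E(S_2)$ and has $d(uv)=d(v)\ge\deg(v)$. Different rejected nodes give different edges, since $v$ is the only end outside $I_2$. All sampled neighbors of nodes in $W$ were rejected, so
\begin{equation}\label{eq:rejected}
\sum_{w\in W}|N(w)\cap S_2|\le\sum_{v\in S_2\setminus I_2}\deg(v)\le\sum_{e\in E(S_2)}d(e).
\end{equation}

A node $v\in U_3$ is at distance more than two from $I_2$. Hence all of its $\deg(v)$ neighbors $w$ lie in $W$, and $v$ contributes $p_2(v)=d(v)^{-3/4}$ to $\mu_2(w)$ for each of them. Moreover, any node $w\notin P_2$ has $\mu_2(w)<2|N(w)\cap S_2|$. Therefore
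\begin{align*}
\frac1{16}\sum_{v\in U_3}d(v)^{1/4}
\le\sum_{v\in U_3}\deg(v)\,p_2(v)
&\le\sum_{w\in W}\mu_2(w)\\
&\le\sum_{w\in P_2}\mu_2(w)+2\sum_{w\in W}|N(w)\cap S_2|\le18n,
\end{align*}
where the last step uses \eqref{eq:rejected} and \eqref{eq:two}.
\end{proof}

The third phase combines the two bounds.

\begin{lemma}\label{lem:three}
We have $|E(S_3)|+|E(U_4)|=O(n)$.
\end{lemma}

\begin{proof}
The product $p_3(u)p_3(v)$ is at most $d(uv)^{-1/2}$ for $uv\in E(U_3)\subseteq E(U_2)$, and is zero for all other edges. By \eqref{eq:sample} and Lemmas~\ref{lem:one} and~\ref{lem:two},
\[
|E(S_3)|+\sum_{w\in P_3\cap U_3}d(w)^{1/4}\mu_3(w)\le\sum_{e\in E(U_2)}d(e)^{-1/2}+4\sum_{w\in U_3}d(w)^{1/4}=O(n).
\]
Take an edge $vw\in E(U_4)$ with $d(v)\le d(w)$. Then $w\in P_3\cap U_3$ and $v\in U_3$, so the edge contributes its own term $d(w)^{1/4}d(v)^{-1/4}\ge1$ to the sum on the left. That sum is thus at least $|E(U_4)|$.
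\end{proof}

\subparagraph{Bounding Total Runtime}
It remains to count rounds and space.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that the output is a $2$-ruling set. Suppose that all machines know $U_i$ at the start of phase $i$, as they do for $i=1$. They also know $d$, so they learn $S_i$ in $O(1)$ rounds, by Lemma~\ref{lem:sample} if $i\le3$ and trivially if $i=4$. By Lemmas~\ref{lem:one}--\ref{lem:three}, we have $|E(S_i)|=O(n)$ in all four phases, so the gathering step takes one round.

One vector sum announces the indicator vector of $I_i$. The owner of a node can tell whether that node has a neighbor in an announced set. So a second vector sum announces the nodes within distance one of $I_i$, and a third announces those within distance two. All machines now know $U_{i+1}$.

Each of the four phases therefore takes $O(1)$ rounds. Throughout, each of the $M$ machines holds $O(n)$ words, which is $O(n+m)$ in total.
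\end{proof}

\begin{thebibliography}{GGKMR18}

\bibitem[BLMU26]{BLMU26}
M.~Baumecker, R.~Latypov, Y.~Maus, and J.~Uitto.
Near-optimal distributed 2-ruling sets on graphs with low arboricity.
arXiv:2606.11974, 2026.

\bibitem[CDMV26]{CDMV26}
K.~Cho, M.~Dory, Y.~Maus, and T.~de~Vos.
Deterministic distance approximation in MPC via improved hitting sets.
arXiv:2606.03674, 2026.

\bibitem[CKPU23]{CKPU23}
M.~Cambus, F.~Kuhn, S.~Pai, and J.~Uitto.
Time and space optimal massively parallel algorithm for the 2-ruling set problem.
In \textit{DISC}, pages 11:1--11:12, 2023. arXiv:2306.00432.

\bibitem[CPS17]{CPS17}
K.~Censor-Hillel, M.~Parter, and G.~Schwartzman.
Derandomizing local distributed algorithms under bandwidth restrictions.
In \textit{DISC}, 2017. arXiv:1608.01689.

\bibitem[CW79]{CW79}
J.~L. Carter and M.~N. Wegman.
Universal classes of hash functions.
\textit{J. Comput. Syst. Sci.}, 18(2):143--154, 1979.

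\bibitem[GGKMR18]{GGKMR18}
M.~Ghaffari, T.~Gouleakis, C.~Konrad, S.~Mitrovi\'c, and R.~Rubinfeld.
Improved massively parallel computation algorithms for MIS, matching, and vertex cover.
In \textit{PODC}, 2018.

\bibitem[GP24]{GP24}
J.~Giliberti and Z.~Parsaeian.
Massively parallel ruling set made deterministic.
In \textit{DISC}, pages 29:1--29:21, 2024. Theorem numbers refer to arXiv:2406.12727.

\bibitem[GSZ11]{GSZ11}
M.~T. Goodrich, N.~Sitchinava, and Q.~Zhang.
Sorting, searching, and simulation in the MapReduce framework.
In \textit{ISAAC}, 2011.

\bibitem[JKPS25]{JKPS25}
H.~Ji, K.~Kothapalli, S.~V. Pemmaraju, and A.~Singh.
Fast deterministic massively parallel ruling sets algorithms.
In \textit{ICDCN}, pages 152--160, 2025.

\bibitem[KP12]{KP12}
K.~Kothapalli and S.~V. Pemmaraju.
Super-fast 3-ruling sets.
In \textit{FSTTCS}, 2012.

\bibitem[KSV10]{KSV10}
H.~Karloff, S.~Suri, and S.~Vassilvitskii.
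A model of computation for MapReduce.
In \textit{SODA}, 2010.

\bibitem[Lub86]{Lub86}
M.~Luby.
A simple parallel algorithm for the maximal independent set problem.
\textit{SIAM J. Comput.}, 15(4):1036--1053, 1986.

\bibitem[PP22]{PP22}
S.~Pai and S.~V. Pemmaraju.
Brief announcement: Deterministic massively parallel algorithms for ruling sets.
In \textit{PODC}, pages 366--368, 2022. arXiv:2205.12686.

\end{thebibliography}

\end{document}
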